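\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\ab{\bar{\alpha}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\sK{\mathsf{K}}
\def\sG{\mathsf{G}}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}

\begin{document}
\title{The saturation exponent in high-energy QCD\\ with fluctuations of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Langevin equation for pomeron loops is studied analytically, with the complete BFKL kernel, on a momentum lattice of spacing $a$. We prove that for every noise strength the speed of the saturation front is at most a value $v_*$, which is fixed by a one-site problem and lies strictly below the speed without noise. We also prove that $v_*$ is asymptotically exact on fine lattices, uniformly in the noise strength, and at strong noise on any lattice. The front reverses at a computable noise strength, and at strong noise it recedes with a speed proportional to $\kappa\alpha_s^2/a$. At fixed coupling, the continuum limit of the amplitude is zero.
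\end{abstract}

The growth of the saturation scale $Q_s$ with the rapidity $Y$ is a central prediction of high-energy QCD. In the Balitsky-Kovchegov (BK) equation \cite{bk}, $\log Q_s^2$ is the position of a traveling wave whose speed is set by the BFKL kernel $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. When gluon number fluctuations are included and the impact parameter is coarse-grained \cite{it}, the amplitude obeys
\begin{equation}\label{eq:langevin}
\partial_YT=\ab\chi(-\partial_L)T-\ab T^2+\ab\sqrt{2\kappa\alpha_s^2T}\,\nu ,
\end{equation}
where $L=\log(k^2/k_0^2)$ and the It\^o noise has $\avg{\nu\nu'}=\frac{2}{\pi\ab}\delta(Y-Y')\delta(L-L')$.

Soyez \cite{gs} simulated this equation on a lattice in $L$. He found that the front slows down as $\kappa$ grows and that its position spreads like $\sqrt Y$ (see also \cite{egm}). Analytic knowledge of the speed comes from weak noise or from the diffusive approximation, in which \eqref{eq:langevin} becomes the stochastic FKPP equation. At weak noise there is the logarithmic correction of Brunet and Derrida \cite{bd}, refined in \cite{bdmm} and proved for the FKPP equation in \cite{mmq}. At strong noise, Marquet, Peschanski and Soyez \cite{mps} used the diffusive approximation with a noise $\sqrt{u(1-u)}$, for which rigorous results are given in \cite{mmr}. They argued that the speed of the QCD front tends to zero, and left the complete kernel as an open question.

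Here we determine the speed with the complete kernel and with no assumption that the noise is small. We set $t=\ab Y$ and $L_i=ia$, with $i\in\mathbb Z$ and $0<a\le1$. In real emission, $T(L-x)$ feeds $T(L)$ with the weight $dx/|e^x-1|$. The lattice form of \eqref{eq:langevin} is thus
\begin{equation}\label{eq:lattice}
dT_i=\Big(\sum_jK_{i-j}T_j-mT_i-T_i^2\Big)dt+\lambda\sqrt{2T_i}\,dW_i,
\qquad \lambda^2=\frac{2\kappa\alpha_s^2}{\pi a},
\end{equation}
with independent Brownian motions $W_i$ and
\[
K_0=0,\qquad K_j=\frac{a}{|e^{ja}-1|},\qquad m=2\sum_{j\ge1}K_j=2\log\frac1a+O(1).
\]
For $0<\gamma<1$, the linear part has the eigenvalue
\[
\chi_a(\gamma)=\sum_jK_je^{\gamma ja}-m=\sum_{j\ge1}a\,\frac{e^{\gamma ja}+e^{(1-\gamma)ja}-2}{e^{ja}-1},
\]
a Riemann sum which tends to $\chi(\gamma)$ locally uniformly as $a\to0$. The speed without noise is $v_{\rm BK}=\min_\gamma\chi_a(\gamma)/\gamma$.

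The initial condition $T_0(L)\ge0$ is assumed to tend to infinity as $L\to-\infty$ and to be $O(e^{-\gamma L})$ for each $0<\gamma<1$, as in \cite{gs}. The solution is the increasing limit of the solutions on finite sets of sites, as in Proposition 2.1 of \cite{hw}. Dropping $-T_i^2$ gives
\begin{equation}\label{eq:moment}
\sum_ie^{\gamma L_i}\avg{T_i(t)}\le e^{\chi_a(\gamma)t}\sum_ie^{\gamma L_i}T_0(L_i)<\infty\qquad(0<\gamma<1).
\end{equation}
Since the amplitude fluctuates strongly from site to site when $\lambda$ is large, we locate the front through its integral:
\[
L_s(t)=\sup\Big\{x:\ a\sum_{L_i\ge x}T_i(t)\ge1\Big\},\qquad
v_+=\limsup_{t\to\infty}\frac{\avg{L_s}}t,\qquad v_-=\liminf_{t\to\infty}\frac{\avg{L_s}}t .
\]

The answer is expressed through an isolated site. Let $w_t\ge0$ be the diffusion with generator
\[
\cA=\lambda u\,\partial_u^2-(mu+\lambda u^2)\,\partial_u ,
\]
which is Reggeon field theory in zero transverse dimensions \cite{aaj}. We write $\avg{\cdot}_b$ for averages with $w_0=b$, and introduce the propagator and its Laplace transform,
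\[
g(t)=\lim_{b\to0}\frac{\avg{w_t}_b}{b},\qquad G(\omega)=\int_0^\infty e^{-\omega t}g(t)\,dt .
\]
We shall see that the first relation below defines a unique $\omega(\gamma)$:
\begin{equation}\label{eq:vstar}
G(\omega(\gamma))\,[m+\chi_a(\gamma)]=1,\qquad v_*=\min_{0<\gamma<1}\frac{\omega(\gamma)}{\gamma}.
\end{equation}
We also need the explicit quantities
\begin{equation}\label{eq:Lambda}
\Lambda=\lambda\,\frac{\int_0^\infty s\,e^{-s^2/2-ms/\lambda}ds}{\int_0^\infty e^{-s^2/2-ms/\lambda}ds},\qquad
\cN=\frac{(m+\Lambda)(1+\Lambda)}{\Lambda}.
\end{equation}

\begin{theorem}
(a) For all $0<a\le1$ and $\lambda>0$, one has $v_+\le v_*<v_{\rm BK}$. Moreover, $v_*<0$ if and only if $\Lambda>\chi_a(1/2)$.

(b) There are absolute constants $C$ and $\cN_0$ such that, whenever $\cN\ge\cN_0$,
\[
v_*-\frac{C\,(1+|v_*|)}{(\log\cN)^{1/4}}\ \le\ v_-\ \le\ v_+\ \le\ v_* .
\]
\end{theorem}

The parameter $\cN$ tends to infinity as $a\to0$ uniformly in $\lambda$, and as $\lambda\to\infty$ or $\lambda\to0$ uniformly in $a$. Two limits of \eqref{eq:vstar} are especially simple.

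\begin{corollary}
(i) If $a\to0$ and $\kappa\alpha_s^2/[\pi a\log(1/a)]\to\mu\in[0,\infty)$, then
\[
v_\pm\to\min_{0<\gamma<1}\frac{\chi(\gamma)-\mu}{\gamma}.
\]
This limit changes sign at $\mu=4\log2$.

(ii) Let $G_0$ be the function $G$ for $m=0$, $\lambda=1$. If $\lambda/m\to\infty$, then
\[
v_\pm\sim-C_*\,\frac{2\kappa\alpha_s^2}{\pi a},\qquad
C_*=\max_{E>0}\frac{E}{G_0(-E)}\in\Big[\frac1{2\pi},\frac8{e\pi^2}\Big].
\]
This covers $\kappa\to\infty$ at fixed $a$, and $a\to0$ at fixed $\kappa\alpha_s^2>0$.

(iii) For fixed $\kappa\alpha_s^2>0$, $t>0$ and $x$, the integral $a\sum_{L_i\ge x}T_i(t)$ tends to zero in probability as $a\to0$.
\end{corollary}

The upper bound treats every emission as if it landed on an empty site. This idea is due to Hutzenthaler and Wakolbinger \cite{hw} and Hutzenthaler \cite{h}, who used it to prove extinction for migration kernels of finite mass. The condition $\Lambda>\chi_a(1/2)$ is the analogue of their extinction criterion. Most of our work goes into the matching lower bound. It adapts two standard tools, traveling subsolutions of KPP equations and Laplace functionals of branching processes.

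Below, $C$ and $c$ are absolute positive constants, and $x\asymp y$ means $cx\le y\le Cx$. We use
\begin{equation}\label{eq:K}
K_{-j}=K_j+a,\quad K_j\le\frac1j\quad(j\ge1),\qquad \sum_{ja\ge x}K_j\le Ce^{-x}\quad(x\ge1),\qquad 1\le m\le \frac Ca .
\end{equation}
Summing $(1-\gamma)e^{-\gamma x}\le\frac{e^{(1-\gamma)x}-1}{e^x-1}\le e^{-\gamma x}$ over $x=ja$, and doing the same with $\gamma\to1-\gamma$, gives
\begin{equation}\label{eq:chi}
\frac{3}{8\gamma(1-\gamma)}\le\frac1{\gamma(1-\gamma)}-\frac52\le\chi_a(\gamma)\le\frac1{\gamma(1-\gamma)} .
\end{equation}
From $x/(1-e^{-x})\le1+x$ one also gets $\chi_a''\le C[\gamma(1-\gamma)]^{-3}\le C\chi_a^3$.

\medskip
We first study the isolated site, allowing any $m\ge0$. Put
\[
B=m+\Lambda,\qquad \xi=1+\Lambda,\qquad r=2\Lambda/\lambda,\qquad \phi_b(u)=(1-e^{-bu})/b .
\]
For the weight in \eqref{eq:Lambda}, integration by parts gives $\avg{s^2}+(m/\lambda)\avg s=1$. This weight is log-concave on the half-line, so $\avg s^2\le\avg{s^2}\le2\avg s^2$. Hence
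\begin{equation}\label{eq:r}
\Lambda(m+\Lambda)\le\lambda^2\le\Lambda(m+2\Lambda),\qquad \lambda r^2+mr\ge2\lambda,\qquad r^2\le4\Lambda/B .
\end{equation}
For $m\ge1$ we have $\cN\ge\max(m,\Lambda,1/\Lambda)$, so \eqref{eq:r} proves the statement made above about $\cN$.

All moments of $w_t$ are finite, and $\cA_ue^{-uw}=\cA_we^{-uw}$. For two independent copies $w,w'$, the average of $\exp(-w_sw'_{t-s})$ is therefore independent of $s$. This is the one-site form of the self-duality of \cite{hw}:
\[
M_b(t,u):=\frac1b\avg{1-e^{-uw_t}}_b=\avg{\phi_b(w_t)}_u .
\]
The function $M_b$ is smooth, increasing and concave in $u$. It satisfies $\partial_tM_b=\cA M_b$ and $M_b(0,u)=\phi_b(u)$. Its slope at $u=0$ is $g_b(t)=\avg{w_t}_b/b$.

\begin{lemma}\label{lem:site}
For $0<b\le r$, the function $g_b$ is decreasing, and
\begin{equation}\label{eq:M}
g_b(t)e^{-ru}\le\partial_uM_b(t,u)\le g_b(t),\qquad (1-rb/2)\,g(t)\le g_b(t)\le g(t).
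\end{equation}
Furthermore, $e^{-(m+2\Lambda)t}\le g(t)\le e^{-mt}$, $g(t+s)\le g(t)g(s)$ and $G(0)=1/B$.
\end{lemma}

\begin{proof}
The moments $\mu_n=\avg{w_t^n}_b$ obey $\mu_1'=-m\mu_1-\lambda\mu_2$ and $\mu_2'=2\lambda\mu_1-2m\mu_2-2\lambda\mu_3$. As $\mu_1\mu_3\ge\mu_2^2$, the ratio $\rho=\mu_2/\mu_1$ satisfies $\rho'\le2\lambda-m\rho-\lambda\rho^2$. It starts at $b$, so $\rho\le r$ by \eqref{eq:r}. Jensen's inequality for the law weighted by $w_t$ now gives the bounds on $\partial_uM_b=\avg{w_te^{-uw_t}}_b/b$. The relation $g_b'=-(m+\lambda\rho)g_b$ shows that $g_b$ decreases and lies between the two exponentials.

As $b\downarrow0$, $M_b$ increases to the concave function $M(t,u)=\avg{w_t}_u=u\,g_u(t)$. So $g$ exists and $g(t)\phi_r(u)\le M(t,u)\le g(t)u$. Taking $u=b$ completes \eqref{eq:M}. The Markov property gives $M(t+s,b)=\avg{M(s,w_t)}_b\le g(s)M(t,b)$, hence $g(t+s)\le g(t)g(s)$.

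Finally, the function
\[
f_1(u)=\frac1\lambda\int_0^\infty(1-e^{-us})\,e^{-s^2/2-ms/\lambda}\,\frac{ds}s
\]
solves $\cA f_1=-u$ and has a bounded derivative. Since $\mu_1'\le-\lambda\mu_1^2$, we have $\avg{w_t}\to0$, and It\^o's formula gives $f_1(u)=\int_0^\infty M(t,u)\,dt$. Thus $G(0)=f_1'(0)=1/B$.
\end{proof}

By submultiplicativity, $E_0=-\lim t^{-1}\log g(t)$ exists and $g(t)\ge e^{-E_0t}$. Hence $G$ decreases from $+\infty$ to $0$ on $(-E_0,\infty)$, and $\omega(\gamma)$ is well defined and smooth. Let $\tau$ be a random time with density $e^{-\omega\tau}g(\tau)/G(\omega)$. Integrating $g(t+s)\le g(t)g(s)$ and its three-variable version, and using the lower bound on $g$, we find
\begin{equation}\label{eq:tau}
\frac1{(\omega+m+2\Lambda)^2\,G}\le\avg\tau\le G,\qquad\avg{\tau^2}\le2G^2 .
\end{equation}
Define the self-energy $\Sigma(\omega)=1/G(\omega)-\omega-m$, for which $\Sigma'=\avg\tau/G-1$. Lemma~\ref{lem:site} and \eqref{eq:tau} give
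\begin{equation}\label{eq:Sigma}
0<\Sigma\le2\Lambda,\qquad\Sigma(0)=\Lambda,\qquad-\frac{4\Lambda}{\omega+m+2\Lambda}\le\Sigma'\le0 .
\end{equation}
The first inequality is strict because $g(t)\le e^{-mt}$ cannot be an identity when $G(0)=1/B$. Equation \eqref{eq:vstar} now reads
\[
\omega(\gamma)=\chi_a(\gamma)-\Sigma(\omega(\gamma)).
\]
It follows that the minimum in \eqref{eq:vstar} is attained and that $v_*<v_{\rm BK}$. Also, $\omega(\gamma)<0$ exactly when $\chi_a(\gamma)<\Lambda$. As $\chi_a$ is smallest at $\gamma=1/2$, this gives the criterion for $v_*<0$. We note for later use that
\begin{equation}\label{eq:neg}
\omega(\gamma)\le\chi_a(\gamma)-\Lambda\qquad\text{if }\chi_a(\gamma)\le\Lambda .
\end{equation}

\medskip
We turn to the upper bound on the speed. The variables $u_i=T_i/\lambda$ evolve with the generator $\cA$ at each site, plus the source $\sum_jK_{i-j}u_j$. Fix $\gamma$, let $\omega=\omega(\gamma)$, and put $f_b(u)=\int_0^\infty e^{-\omega t}M_b(t,u)\,dt$. Then $\cA f_b=\omega f_b-\phi_b$ and $0\le f_b'\le G(\omega)$. It\^o's formula and \eqref{eq:vstar} give
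\[
\frac d{dt}\Big\langle e^{-\omega t}\sum_ie^{\gamma L_i}f_b(u_i)\Big\rangle\le e^{-\omega t}\sum_ie^{\gamma L_i}\avg{u_i-\phi_b(u_i)} .
\]
Integrate in $t$ and let $b\to0$. The right-hand side disappears by \eqref{eq:moment} and dominated convergence, while $\lim f_b$ lies between $G\phi_r(u)$ and $Gu$. Therefore
\[
\sum_ie^{\gamma L_i}\avg{\phi_r(u_i(t))}\le e^{\omega(\gamma)t}\sum_ie^{\gamma L_i}u_i(0).
\]
Since $\phi_r$ is increasing and subadditive, Markov's inequality gives, for any $\delta>0$,
\begin{equation}\label{eq:upper}
{\rm Prob}\Big(a\sum_{L_i\ge x}T_i(t)\ge\delta\Big)\le
\frac{\sum_ie^{\gamma L_i}T_0(L_i)}{\lambda\,\phi_r(\delta/(a\lambda))}\;e^{\omega(\gamma)t-\gamma x}.
\end{equation}
Taking $\delta=1$ yields $v_+\le\omega(\gamma)/\gamma$, which proves part (a). The choice $\delta=a/2$ gives the same bound for the last site with $T_i\ge1/2$, the level used to locate the front in \cite{gs}.

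\medskip
The lower bound needs estimates that are uniform in $a$ and $\lambda$. Let $0\le\eps\le1$ and $\zeta=\eps\xi$. Let $v_0$ be the minimum of $[\omega(\gamma)-2\zeta]/\gamma$, reached at $\gamma_0$.

\begin{lemma}\label{lem:scales}
One has $\gamma_0\asymp1/\xi$, $\chi_a(\gamma_0)\asymp\xi$, $1+|v_0|\asymp\xi^2$ and $v_0\ge v_*-C\eps\xi^2$. In particular, $1+|v_*|\asymp\xi^2$.
\end{lemma}

\begin{proof}
We have $\chi_a-4\xi\le\omega-2\zeta\le\chi_a$. Testing $\gamma=1/2$ gives $v_0\le8$, so $\chi_a(\gamma_0)\le12\xi$. By \eqref{eq:chi}, $\gamma_0\ge1/(32\xi)$. This implies $v_0\ge-128\xi^2$ and $v_*\le v_0+64\eps\xi^2$. If $\Lambda\ge8$, testing $\gamma=4/\Lambda$ in \eqref{eq:neg} gives $v_0\le-\Lambda^2/8$, whence $\gamma_0\le4\xi/|v_0|\le C/\xi$. If $\Lambda<8$, the bound $\gamma_0\le C/\xi$ is trivial. In both cases \eqref{eq:chi} gives $\chi_a(\gamma_0)\ge c\xi$. The last statement is the case $\eps=0$.
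\end{proof}

We now take $\eps>0$ and work in a frame moving with the speed $v=v_0-\eps\xi^2$. The symbols $C_\eps$ and $1/c_\eps$ denote positive constants which depend only on $\eps$ and are at most $\exp(C\eps^{-4})$. Recall that $\xi\le B\le m\xi$. The proof has five steps.

\smallskip
\emph{Step 1: a subsolution of the linear problem.}
By \eqref{eq:vstar}, $K_je^{\gamma_0ja}\,e^{-\omega(\gamma_0)\tau}g(\tau)\,d\tau$ is a probability law for the pair $(j,\tau)$. Differentiating \eqref{eq:vstar} and using $\omega'(\gamma_0)=v_0$ shows that $X=ja-v_0\tau$ has mean zero. Lemma~\ref{lem:scales} gives $G(\omega(\gamma_0))\asymp1/B$ and $|\omega(\gamma_0)|\le C\xi$. With \eqref{eq:tau} and $\chi_a''\le C\chi_a^3$, we obtain
\begin{equation}\label{eq:tilt}
\avg\tau\ge c/B,\qquad\avg{(ja)^2}+\avg{(v\tau)^2}\le C\xi^3/B .
\end{equation}
Set $A=C_1\eps^{-1/2}$, $\ell=A\xi$ and $b=c_1\eps r$, with $C_1$ large and $c_1$ small. Define
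\[
(\sK p)(y)=\sum_jK_je^{-(ja/\ell)^2}p(y+ja),\qquad
(\sG q)(y)=\int_0^\infty e^{-\zeta\tau}g_b(\tau)\,q(y-v\tau)\,d\tau .
\]
These operators satisfy $\sK1\le m+\ell\le2AB$ and $\sG1\le1/B$.

Let $P(y)=e^{-y^2/2\ell^2}$ for $y<0$ and $P(y)=1$ for $y\ge0$, and put $\sigma=P'/P\ge0$. Then $P(y+x)\ge P(y)e^{\sigma(y)x-x^2/2\ell^2}$ for all $x$. Since $g_b\ge e^{-rb}g$,
\[
\frac{\sG\sK P}{P}\ge\avg{\exp\Big(-rb-\gamma_0X+\zeta\tau+\sigma\,(X+\eps\xi^2\tau)-\frac{(ja)^2}{\ell^2}-\frac{(ja-v\tau)^2}{2\ell^2}\Big)} .
\]
We apply Jensen's inequality, \eqref{eq:tilt} and $rb\le4c_1\eps\xi/B$. For suitable absolute $C_1$ and $c_1$, this gives
\begin{equation}\label{eq:sub}
\sG\sK P\ge P\,\big[1+c\,\eps\,(1+\xi\sigma)\,\xi/B\big].
\end{equation}
Next we cut off the tail. With $\eta=\exp(-C_2\eps^{-4})\le1/2$, put
\[
p=(P-\eta)_+,\qquad q=(\sK p-\eta\xi)_+,\qquad h=\sG q .
\]
We claim that, for $C_2$ large,
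\begin{equation}\label{eq:hp}
h\ge p .
\end{equation}
This is clear where $P<\eta$. Elsewhere, $q\ge\sK P-\eta(m+\ell+\xi)$ and \eqref{eq:sub} give
\[
h-(P-\eta)\ge\frac\xi B\,\big[c\,\eps(1+\xi\sigma)P-2A\eta\big].
\]
If $\xi\sigma\ge2A/(c\eps)$, the bracket is nonnegative because $P\ge\eta$. Otherwise $P=e^{-(A\xi\sigma)^2/2}\ge\exp(-C\eps^{-4})$, and it is nonnegative by the choice of $C_2$. This proves \eqref{eq:hp}.

The functions $p$ and $q$ are Lipschitz and nondecreasing. By \eqref{eq:K} they vanish for $y\le-y_0$, where $y_0=C_\eps\xi$. Also $q\le2AB$ and $h\le2A$.

\smallskip
\emph{Step 2: a Laplace functional.}
Define
\[
F(y,u)=\int_0^\infty e^{-\zeta\tau}M_b(\tau,u)\,q(y-v\tau)\,d\tau .
\]
This function is nondecreasing in $y$ and concave in $u$. It satisfies
\begin{equation}\label{eq:F}
(\cA-v\partial_y)F=\zeta F-\phi_b(u)q(y),\qquad h(y)e^{-ru}\le\partial_uF\le h(y).
\end{equation}
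For $n\in\mathbb Z$ and a length $R$ fixed in Step 4, let
\[
Z_n=\theta\sum_iF(y_i,u_i),\qquad y_i=L_i-vt-nR,\qquad\theta=\frac{\zeta}{4A\lambda}.
\]
As $y\to-\infty$, $h$ vanishes or decays exponentially, so \eqref{eq:moment} justifies It\^o's formula for this sum. The quadratic variation contributes $\lambda\theta^2\sum_iu_i(\partial_uF)^2$, which is at most $\zeta Z_n/2$ because $u\partial_uF\le F$. Hence the drift of $e^{-Z_n}$ is at most
\begin{equation}\label{eq:drift}
-e^{-Z_n}\Big(\frac\zeta2Z_n+\theta D\Big),\qquad
D=\sum_j(u_j-\varphi_j)I_j+\sum_j\varphi_j(I_j-q_j),
\end{equation}
where $\varphi_j=\phi_b(u_j)\le\min(u_j,1/b)$, $q_j=q(y_j)$ and $I_j=\sum_iK_{i-j}\,\partial_uF(y_i,u_i)\ge0$.

Write $p_i=p(y_i)$, $s_i=1-e^{-ru_i}$ and $z_i=p_is_i$. The quantity $z_i$ measures the saturation of site $i$. By \eqref{eq:hp} and \eqref{eq:F},
\begin{equation}\label{eq:z}
\partial_uF(y_i,u_i)\ge p_i-z_i\ge0,\qquad F(y_i,u_i)\ge z_i/r .
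\end{equation}
In particular $I_j\ge\sK p(y_j)-\sum_iK_{i-j}e^{-((i-j)a/\ell)^2}z_i$. Since $q\le\sK p$, this gives $D\ge-(2AB/b)\sum_iz_i$. Thus, in every configuration,
\begin{equation}\label{eq:crude}
\theta D\ge-C_\eps BZ_n .
\end{equation}

\smallskip
\emph{Step 3: dilute configurations.}
We show that there are $R_1=C_\eps B$ and $S_0=c_\eps B$, with $S_0\le B\le R_1$, such that
\begin{equation}\label{eq:sparse}
S:=\sum_{y_i\le2R_1}z_i\le S_0\quad\Longrightarrow\quad D\ge0 .
\end{equation}
Sites with $q_j=0$ contribute nonnegatively to both sums in $D$. The same holds for $y_j>R_1$, because the kernel does not decay towards the infrared:
\[
I_j\ge a\sum_{0\le y_i\le R_1}(p_i-z_i)\ge\frac{R_1-1}2-B\ge2AB\ge q_j
\]
for $R_1$ large enough.

For the other sites we split the kernel. Let $m_0=C_\eps\ge2$ be chosen below. Put $j_0=\lfloor m\rfloor$ if $m\ge m_0$, and $j_0=0$ otherwise. By \eqref{eq:K}, $j_0a\le C$, and $K_j\le Cm_0/m$ for $|j|>j_0$. Take $S_0=c\,\eta B/m_0$, and $R_1$ so large that $Ce^{-R_1}\le\eta/4$. Treating the sites with $y_i\le2R_1$ and $y_i>2R_1$ separately, we get
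\begin{equation}\label{eq:far}
\sum_{|i-j|>j_0}K_{i-j}z_i\le\frac{\eta\xi}2\qquad\text{whenever }y_j\le R_1+j_0a .
\end{equation}
When $y_j\le R_1$ and $q_j>0$, we have $q_j=\sK p(y_j)-\eta\xi$, so
\begin{equation}\label{eq:near}
I_j-q_j\ge\frac{\eta\xi}2-\sum_{|i-j|\le j_0}K_{i-j}z_i .
\end{equation}
If $j_0=0$, this proves \eqref{eq:sparse}.

Otherwise, put $H=\sum_{|j|\le j_0}K_j\le C\log m$ and $z_*=\eta\xi/(2H)$. Choose $m_0$ so that $m\ge m_0$ implies $m\ge8H$ and $(c_1\eps)^2\eta m\ge16H^2$. Call a site $i$ \emph{high} if $z_i>z_*$ and $y_i\le R_1+j_0a$. The sites which are not high contribute at most $\eta\xi/2$ to the sum in \eqref{eq:near}. The second sum in $D$ is therefore at least $-(H/b)\sum_{\rm high}z_i$.

The first sum in $D$ makes up for this loss. At a high site, \eqref{eq:z}, \eqref{eq:far} and the monotonicity of $p$ give
\[
I_i\ge p_i\sum_{l>j_0}K_l-\frac{\eta\xi}2\ge p_i\Big(\frac m2-H\Big)-Hz_*\ge\frac{mp_i}4,
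\]
where we used $p_i>z_*$. Also, as $b\le r$,
\[
u_i-\varphi_i=\int_0^{u_i}(1-e^{-bu})\,du\ge\frac br\int_0^{u_i}(1-e^{-ru})e^{-ru}du=\frac{b\,s_i^2}{2r^2}.
\]
Since $p_is_i^2\ge z_*z_i$, we obtain $(u_i-\varphi_i)I_i\ge bmz_*z_i/(8r^2)$. By the choice of $m_0$ this is at least $Hz_i/b$, which proves \eqref{eq:sparse}.

\smallskip
\emph{Step 4: summing over positions.}
Fix $R=2R_1+y_0+|v|/\zeta\le C_\eps B$. For $y\le2R_1$ we have $h(y-R)\le h(y)/2$. Indeed, $h(y-R)=0$ if $v\ge0$. If $v<0$, only $\tau\ge1/\zeta$ contributes to $h(y-R)$. Shifting $\tau$ by $1/\zeta$ and using the monotonicity of $g_b$ and $q$ then gives $h(y-R)\le h(y)/e$.

Since $q$ is nondecreasing and $M_b\ge g_b\phi_r$, we have $F(y,u)-F(y-R,u)\ge\phi_r(u)[h(y)-h(y-R)]\ge0$ for every $y$. Hence
\[
Z_n-Z_{n+1}\ge\frac{\theta S}{2r}.
\]
Put $Z_*=\theta S_0/(2r)$, so that $Z_*=c_\eps\cN$, and assume $Z_*\ge4$. Call $n$ \emph{sparse} if $Z_n-Z_{n+1}\le Z_*$, and \emph{dense} otherwise. By \eqref{eq:drift}, \eqref{eq:crude} and \eqref{eq:sparse}, the drift of $e^{-Z_n}$ is at most $-\frac\zeta2Z_ne^{-Z_n}$ for sparse $n$, and at most $C_\eps BZ_ne^{-Z_n}$ for dense $n$.

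If $n$ is dense, let $n+l$ be the first sparse index above it. It exists because $Z_n$ is finite. Then $Z_n\ge Z_{n+l}+lZ_*$, so
\[
Z_ne^{-Z_n}\le2e^{-lZ_*/2}\,(1+Z_{n+l})\,e^{-Z_{n+l}} .
\]
Consider $\Psi=\sum_{n\ge n_1}e^{-n}e^{-Z_n}$ for any integer $n_1$. We charge each dense index to the next sparse one and sum over $l$. With $\varrho=C_\eps Be^{-Z_*/2}$, the drift of $\Psi$ is then at most
\[
\sum_{n\ge n_1,\ \text{sparse}}e^{-n}e^{-Z_n}\Big[\varrho\,(1+Z_n)-\frac\zeta2Z_n\Big].
\]
Since $B\le\cN$, there is an absolute constant $C_3$ such that $\cN\ge\exp(C_3\eps^{-4})$ implies both $Z_*\ge4$ and $\varrho R\le\eps$. In that case $\varrho\le\zeta/2$, and the drift is at most $\varrho\Psi$.

At $t=0$, \eqref{eq:z} and $T_0(-\infty)=\infty$ give $\liminf_{n\to-\infty}Z_n/|n|\ge\theta R/(2ra)\ge Z_*\ge4$. So $\Psi(0)$ is bounded uniformly in $n_1$, and
\begin{equation}\label{eq:laplace}
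\avg{e^{-Z_n(t)}}\le C'e^{n+\varrho t}\qquad(n\in\mathbb Z,\ t\ge0).
\end{equation}
Here and below, primed constants may depend on all the parameters and on $T_0$, but not on $n$, $t$ or $x$.

\smallskip
\emph{Step 5: the position of the front.}
Suppose $L_s(t)<vt+nR$. Then $\sum_{y_i\ge0}u_i<1/(a\lambda)$, so these sites give a bounded contribution to $Z_n$. The sites with $y_i<0$ also give a bounded contribution. Indeed, $M_b\le1/b$, so $F(y,u)$ decays exponentially as $y\to-\infty$, uniformly in $u$. Thus $Z_n\le C''$, and \eqref{eq:laplace} gives
\[
{\rm Prob}\big(L_s(t)<x\big)\le C'''\exp\frac{x-(v-\varrho R)t}{R}.
\]
Therefore $v_-\ge v-\varrho R\ge v_*-C\eps\xi^2$. Taking $\eps=(C_3/\log\cN)^{1/4}$ and using $\xi^2\asymp1+|v_*|$ proves part (b). \qed

\medskip
It remains to derive the Corollary. In case (i), $m\to\infty$ and $\lambda^2/m\to\mu$, so $\Lambda\to\mu$ by \eqref{eq:r}. As $\omega(\gamma)\ge-2\Lambda$, equation \eqref{eq:Sigma} gives $|\Sigma(\omega(\gamma))-\Lambda|\le4\Lambda|\omega(\gamma)|/m$. Hence $\omega(\gamma)\to\chi(\gamma)-\mu$ locally uniformly. By Lemma~\ref{lem:scales} and \eqref{eq:chi}, the minimiser stays in a compact part of $(0,1)$, so $v_*$ has the stated limit. The Theorem transfers it to $v_\pm$, and $\chi(1/2)=4\log2$.

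In case (ii), let $M_b^0$ and $g^0$ refer to $m=0$ with the same $\lambda$. By concavity, the drift of $M_b^0(t-s,w_s)$ lies between $-mM_b^0$ and $0$. This gives $e^{-mt}g^0\le g\le g^0$. The Laplace transform of $g^0$ is $G_0(\omega/\lambda)/\lambda$, so
\[
\frac{\omega(\gamma)}\lambda=G_0^{-1}\Big(\frac{\lambda}{m+\chi_a(\gamma)}\Big)+O\Big(\frac m\lambda\Big),
\]
where $G_0^{-1}$ is the inverse function. Now $\xi\asymp\lambda$, so by Lemma~\ref{lem:scales} we may take $\gamma=\hat\gamma/\lambda$ with $\hat\gamma$ in a compact part of $(0,\infty)$. By \eqref{eq:chi}, the argument of $G_0^{-1}$ tends to $\hat\gamma$. Therefore $v_*/\lambda^2\to\min_{\hat\gamma}G_0^{-1}(\hat\gamma)/\hat\gamma=-C_*$.

To bound $C_*$, set $m=0$ and $\lambda=1$, so that $\Lambda=\sqrt{2/\pi}$. From \eqref{eq:Sigma}, $1/G_0(-E)\ge\sqrt{2/\pi}-E$, which gives $C_*\ge1/(2\pi)$. For the other direction, let $f_2(0)=0$ and $f_2'(u)=e^{u^2/2}\int_u^\infty f_1(s)e^{-s^2/2}ds/s$. Then $\cA f_2=-f_1$, and the argument of Lemma~\ref{lem:site} gives, after passing to polar coordinates,
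\[
\int_0^\infty t\,g(t)\,dt=f_2'(0)=\int_0^\infty\!\!\int_0^\infty\frac{1-e^{-us}}{us}\,e^{-(u^2+s^2)/2}du\,ds
=\int_0^{\pi/2}\frac{\log(1+\sin\vartheta)}{\sin\vartheta}\,d\vartheta=\frac{\pi^2}8 .
\]
By Jensen's inequality, $G_0(-E)\ge G_0(0)\exp[\pi^2E/(8G_0(0))]$. Hence $C_*\le8/(e\pi^2)$.

For (iii), take $\gamma=1/2$ in \eqref{eq:upper}. At fixed coupling, $\Lambda\asymp\lambda$ for small $a$, and $\lambda\propto a^{-1/2}$. The prefactor in \eqref{eq:upper} is $O(a^{-1/2})$, while $\omega(1/2)\le4-\Lambda$ by \eqref{eq:neg}. The probability thus vanishes faster than any power of $a$. \qed

\medskip
These results differ from the stochastic FKPP picture for a simple reason. The short-distance part of the BFKL kernel spreads the amplitude at a rate of only $m\simeq2\log(1/a)$, whereas a Laplacian does so at a rate $1/a^2$. This is too slow to smooth a white noise. The amplitude breaks up into narrow peaks, which the term $-T^2$ absorbs, and $\Sigma$ is the rate of this absorption. The shift $\mu$ is of the same nature as the collision correction found by Durrett and Perkins \cite{dp} for long-range contact processes. The flat infrared tail of the kernel keeps refilling the region behind the front, so the front recedes instead of disappearing. In \cite{mps}, a negative speed appeared for the usual expansions of the kernel and was set aside as unphysical. For \eqref{eq:lattice} the speed is indeed negative at strong noise, and it is unbounded below.

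In summary, the slowing down observed in \cite{gs} holds at every noise strength and lattice spacing. The saturation exponent is bounded by \eqref{eq:vstar}, and this formula is asymptotically exact as $a\to0$, from the BK value through the reversal of the front to the law $-2C_*\kappa\alpha_s^2/(\pi a)$. At fixed coupling the equation has no nontrivial continuum limit, so the spacing ($a=0.5$ in \cite{gs}) is a parameter of the model. This conclusion concerns the local noise of \eqref{eq:langevin}, and not the QCD hierarchy from which it was obtained.

Several questions remain open. We have not shown that $v_-=v_+$ at fixed parameters, and we have not studied the dispersion of the front. The error in part (b) is also too large to resolve the Brunet-Derrida correction. On the physical side, it would be useful to keep the finite range in $L$ of the dipole-dipole interaction, which should play the part taken here by the lattice spacing.

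\end{document}
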